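# A direct proof of the exponential lower bound for substructural logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jalali proved an exponential lower bound for every proof system that is at least as strong as the full Lambek calculus or Visser's basic calculus and is simulated by extended Frege for a superintuitionistic logic of infinite branching. We give a short proof of this theorem, for the same formulas and the same systems, without quoting any lower bound. The formulas are derived directly from the pigeonhole principle. From a short proof of them we build a two-valued valuation under which every inference is sound and the last line is false. No interpolation, circuits or cut elimination are used.

## 1. The theorem

### Definitions

**FL** is the full Lambek calculus, in the language $\{\wedge,\vee,*,\backslash,/,1,0\}$. **BPC** is the sequent calculus for Visser's basic logic, in the language $\{\wedge,\vee,\to,\top,\bot\}$. Both are as in [Ja]. The translation $t$ replaces $*$ by $\wedge$, both $\varphi\backslash\psi$ and $\psi/\varphi$ by $\varphi\to\psi$, and $1,0$ by $\top,\bot$.

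A superintuitionistic logic $L$ has *infinite branching* if it contains none of the formulas

$$\mathrm{br}_m=\bigwedge_{i=1}^m\Big(\big(x_i\to\bigvee_{j\ne i}x_j\big)\to\bigvee_j x_j\Big)\to\bigvee_j x_j .$$

A rule $\varphi_1,\dots,\varphi_m/\varphi$ (with $m\ge0$) is *$L$-derivable* if $\bigwedge_i\varphi_i\to\varphi\in L$. For a set $R$ of rules, an *$R$-proof* is a sequence of formulas, called lines, each obtained from earlier ones by a substitution instance of a rule in $R$. An *extended* $R$-proof may also contain extension axioms $(x\to\varphi)\wedge(\varphi\to x)$, where $x$ does not occur in $\varphi$, in earlier lines or in the last line. The system $L$-EF consists of the extended $R$-proofs for a finite, strongly complete set $R$ of $L$-derivable rules.

Let $i,j$ range over $[n]=\{1,\dots,n\}$, and put

$$\alpha=\bigvee_i\bigwedge_{l\in[k]}s'_{il}\ \vee\ \bigvee_{i,j}\bigvee_{l\in[k]}(s_{il}\wedge s_{jl}\wedge p_{ij}),$$

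$$\beta=\bigvee_{l\in[k+1]}\bigwedge_i r'_{il}\ \vee\ \bigvee_{i,j}\bigvee_{1\le l<m\le k+1}(r_{il}\wedge r_{jm}\wedge q_{ij}).$$

For two families of variables $x_e,y_e$, let $E(x,y)$ be the fusion ($*$) of the formulas $(x_e\wedge1)\vee(y_e\wedge1)$ over all indices $e$, in lexicographic order. Define

$$H=E(p,q),\qquad A=E(s,s')\backslash\alpha,\qquad B=E(r,r')\backslash\beta,$$

$$\Theta^*_{n,k}=H\backslash(A\vee B),\qquad \Theta^*_n=\Theta^*_{n,\lfloor\sqrt n\rfloor}.$$

These are Jalali's formulas, and $\Theta^*_n$ has size polynomial in $n$. (The arXiv text of [Ja] prints the same index range for $r$ as for $s$, although $\beta$ has one more column. We take the fusions over all indices, as the proof there requires. Reading the printed ranges as $n-1$ vertices and $k-1$ colours is also covered below.)

### Statement

**Theorem 1** ([Ja, Theorem 5.1]). *Let $L$ be a superintuitionistic logic of infinite branching that has a Frege system, and let $P$ be a proof system.*

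1. *Suppose $P$ proves all theorems of* **FL** *and $L$-EF polynomially simulates $P$ with respect to $t$. Then $P$ proves $\Theta^*_n$, and every such proof has length $n^{\Omega(n^{1/4})}$.*
2. *Suppose $P$ proves all theorems of* **BPC** *and $L$-EF polynomially simulates $P$. Then $P$ proves $(\Theta^*_n)^t$, and every such proof has length $n^{\Omega(n^{1/4})}$.*

A proof has at least as many symbols as lines, and the simulation increases length only polynomially. So Theorem 1 follows at once from the next two statements.

**Proposition 2.** *For all $n,k\ge1$,* **FL** *proves $\Theta^*_{n,k}$ and* **BPC** *proves $(\Theta^*_{n,k})^t$.*

**Proposition 3.** *Let $L$ have infinite branching, and let $R$ be a finite set of $L$-derivable rules. There is $\delta>0$ such that, for all large $k$ and all $n\ge k^2$, every extended $R$-proof of $(\Theta^*_{n,k})^t$ has at least $n^{\delta\sqrt k}$ lines.*

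### Previous work

Hrubeš [H1, H2, H3] proved the first exponential lower bounds for modal and intuitionistic Frege systems. He turned proofs into monotone circuits and applied the bound of Alon and Boppana [AB]. Jeřábek [Je1, Theorem 6.37] extended this to all logics of infinite branching, using negation-free formulas and his theorem that every such superintuitionistic logic lies below $\mathsf{BD}_2$ or $\mathsf{KC}+\mathsf{BD}_3$. Jalali [Ja] modified those formulas to make them provable in **FL** and **BPC**, and quoted Jeřábek's lower bound. The bound stated in her proof is $2^{\Omega(n^{1/4})}$.

The simplest related argument we know is Jeřábek's later proof for implicational logic [Je2]. It treats different formulas, extracts a monotone circuit and quotes a circuit lower bound. As noted there, its extension to logics of infinite branching meets an obstacle when the language contains $\bot$, namely the logic $\mathsf{KC}+\mathsf{BD}_3$. Theorem 1 includes that case. The interpolation method is surveyed in [A1]. Recent work [AJ, A2] gives lower bounds and separations for linear logics.

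### What is new

The contribution is the proof, which is simpler in two places.

* **Provability.** The argument in [Ja, Section 4] uses an auxiliary calculus with $\bot$, substitution of truth constants, a distributivity lemma, Craig interpolation, the validity of Jeřábek's formulas and cut elimination. Section 2 replaces all of this with one direct derivation.
* **Hardness.** Section 5 replaces the passage from proofs to circuits with a direct contradiction. The key observation is that each inference, taken alone, can be checked in a genuine Kripke model of constant size. We therefore never inspect a list of axioms or transform one Frege system into another, and a single argument covers all logics of infinite branching.

The hardness proof needs a lemma on frames and a lemma on colourings, and we prove both. The first is the part of Jeřábek's classification [Je1, Theorem 6.9] that we use. The second adapts the counting of Razborov [R] and Alon and Boppana [AB], which also accounts for the extra logarithm in our exponent. Our valuation is a semantic relative of Kleene's slash [Kl], which is used in [Je1, Je2]. Combining many true assignments into one spurious assignment is the idea of the fusion method [Ka].

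The only background assumed is basic Kripke semantics, including canonical models and p-morphisms [CZ].

## 2. Provability

*Proof of Proposition 2.* We use identity sequents, the usual context-sharing rules for $\wedge$ and $\vee$, and the rules

$$\frac{\Gamma,\Delta\Rightarrow\eta}{\Gamma,1,\Delta\Rightarrow\eta}\,(1w)\qquad \frac{\Gamma,\varphi,\psi,\Delta\Rightarrow\eta}{\Gamma,\varphi*\psi,\Delta\Rightarrow\eta}\,(L*)\qquad \frac{\varphi,\Gamma\Rightarrow\psi}{\Gamma\Rightarrow\varphi\backslash\psi}\,(R\backslash).$$

A *list* is a sequence of formulas $x\wedge1$, where each $x$ is a variable. We also regard a list as the assignment that makes exactly its variables true. We need two observations.

**(a)** *If a $\{\wedge,\vee\}$-formula $\mu$ is true under a list $\Gamma$, then $\Gamma\Rightarrow\mu$ is provable.* If $\mu$ is a variable $x$, derive $x\wedge1\Rightarrow x$ and insert the other members of $\Gamma$ by $(1w)$ and $(L\wedge)$. The induction steps are $(R\wedge)$ and $(R\vee)$.

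**(b)** *To prove $E(x,y),\Gamma\Rightarrow\eta$, it suffices to prove $\Delta,\Gamma\Rightarrow\eta$ for every list $\Delta$ that picks, in order, one of $x_e,y_e$ for each $e$.* This follows from $(L*)$ and $(L\vee)$.

By $(R\backslash)$ and (b), it suffices to prove $\Gamma\Rightarrow A\vee B$ for each list $\Gamma$ that picks from $p,q$. If $\alpha$ is true under $\Delta,\Gamma$ for every $\Delta$ that picks from $s,s'$, then (a), (b) and $(R\backslash)$ give $\Gamma\Rightarrow A$, and $(R\vee)$ finishes the derivation. The same applies to $\beta$ and $B$.

Otherwise, $\alpha$ is false under some $\Delta,\Gamma$ and $\beta$ is false under some $\Delta',\Gamma$. Their first disjuncts give maps $\chi:[n]\to[k]$ and $f:[k+1]\to[n]$ such that $\Delta$ picks every $s_{i,\chi(i)}$ and $\Delta'$ picks every $r_{f(l),l}$. By the pigeonhole principle, $\chi(f(l))=\chi(f(m))$ for some $l<m$. The second disjuncts then show that $\Gamma$ picks neither $p_{f(l)f(m)}$ nor $q_{f(l)f(m)}$, a contradiction.

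For **BPC**, apply $t$ to this derivation. The rules $(L*)$, $(L\vee)$, $(R\wedge)$ and $(R\backslash)$ become rules of **BPC**. Each $(R\vee)$ becomes a cut with the provable sequent $\varphi_i\Rightarrow\varphi_1\vee\varphi_2$. The variable case of (a) follows by $(L\wedge)$ from an initial sequent $\Upsilon,x,\top\Rightarrow x$. ∎

## 3. A fork or a diamond

The *$c$-fork* is the Kripke frame with a root below $c$ incomparable points, called *tips*. The *$c$-diamond* has, in addition, a *top* point above all the tips.

**Lemma 4.** *If $L$ has infinite branching and $c\ge2$, then $L$ is valid in the $c$-fork or in the $c$-diamond.*

*Proof.* Since $\mathrm{br}_{2c}\notin L$, some point of the canonical model of $L$ satisfies the antecedent of $\mathrm{br}_{2c}$ and no $x_i$. By Zorn's lemma there is a maximal such point $w$. Restrict the model to the points that $w$ sees. Then every point except $w$ satisfies some $x_i$.

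Let $z=\bigvee_{i<j}(x_i\wedge x_j)$. An *$i$-point* is a point where $x_i$ holds and $z$ does not. There is an $i$-point for every $i$, because $x_i\to\bigvee_{j\ne i}x_j$ fails at $w$. An $i$-point sees only $i$-points and points satisfying $z$. Call it *open* if it sees a point satisfying $z$. After renumbering the $2c$ variables, one of two cases holds.

*Case 1: for every $i\le c$ there is an open $i$-point.* Map $w$ to the root of the diamond, the open $i$-points to tip $i$ for $i\le c$, and all other points to the top. The formula $x_i\to z\vee\neg z$ fails exactly at $w$ and at the open $i$-points, and $\bigvee_jx_j$ fails exactly at $w$. So the preimage of every upset is defined by $\top$, $\bot$ or a conjunction of these formulas.

*Case 2: for no $i\le c$ is there an open $i$-point.* Map $w$ to the root of the fork, the $i$-points to tip $i$ for $i<c$, and all other points to tip $c$. The preimage of tip $i<c$ is defined by $x_i\wedge\neg z$, and that of tip $c$ by $z\vee x_c\vee\dots\vee x_{2c}$. So the preimage of every upset is defined by $\top$, $\bot$ or a disjunction of these formulas.

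In both cases the map $f$ is a p-morphism: it sends the points seen by any $u$ onto the points seen by $f(u)$. Given a valuation on the fork or diamond, let $\sigma$ substitute for each variable a formula defining the preimage of its truth set. Then $\sigma\varphi$ holds at $u$ if and only if $\varphi$ holds at $f(u)$. If $\varphi\in L$, then $\sigma\varphi\in L$ holds at $w$, so $\varphi$ holds at the root. ∎

## 4. A lemma on colourings

We use a weak sunflower lemma [F, AB], with the convention $0^0=1$.

**Lemma 5.** *A family of more than $d^j$ sets of size $j$ has members $S_0,\dots,S_d$ whose pairwise intersections all lie in some $C\subsetneq S_0$.*

*Proof.* We use induction on $d$. If $d=0$, the hypothesis forces $j\ge1$, and we take $C=\emptyset$. If $d\ge1$, fix a member $S_d$. Since $\sum_{U\subseteq S_d}(d-1)^{j-|U|}=d^j$, there is $U\subseteq S_d$ such that more than $(d-1)^{j-|U|}$ members $S$ satisfy $S\cap S_d=U$. Apply the induction hypothesis to the sets $S\setminus U$. Then add $U$ back to the $d$ resulting sets and to $C$. ∎

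A *colouring* is a map $\chi:[n]\to[k]$. Probabilities refer to the uniform distribution on all colourings. Relative to a set $W$ of colourings, say that $S\subseteq[n]$ *forces* a set $X$ of colourings if every $\chi\in W$ that is injective on $S$ belongs to $X$.

**Lemma 6.** *Let $n$ be large, $k\le\sqrt n$ and $1\le g\le h=\lfloor\sqrt k\rfloor$. Let $\mathcal X$ be a family of at most $n^{g/7}$ sets of colourings. Then there are a set $W$ of colourings and a set $K\subseteq[n]$ of size $k+1$ such that:*

1. *no set of size at most $h$ forces $\emptyset$;*
2. *if $S\subseteq K$ has size at most $h$ and forces $X\in\mathcal X$, then so does a subset of $S$ of size at most $g$.*

*Proof.* Let $d=\lfloor n^{1/3}\rfloor$, and start with $W$ equal to the set of all colourings. Consider the pairs $(S,X)$ with $|S|\le h$ and $X\in\mathcal X$. As long as some non-forcing pair can be made forcing by deleting from $W$ a set of probability at most $2^{-d}$, delete such a set.

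Deletion preserves forcing, so each pair is treated at most once. As $g\le h\le n^{1/4}$, the total probability deleted is at most $n^{g/7}(n+1)^h2^{-d}<1/2$. A random colouring fails to be injective on a given set of size at most $h$ with probability at most $\binom h2/k\le1/2$. This proves (1).

Next, we claim that for $j\le h$ each $X\in\mathcal X$ has at most $d^j$ inclusion-minimal forcing sets of size $j$. Otherwise, apply Lemma 5 to these sets to get $S_0,\dots,S_d$ and $C\subsetneq S_0$. Condition on any injective colouring of $C$. The events "$\chi$ is not injective on $S_i$" are then independent, because the sets $S_i\setminus C$ are disjoint. Each has probability at most $\binom h2/k\le1/2$. Hence the colourings that are injective on $C$ and on no $S_i$ have probability at most $2^{-d}$. Deleting them would make $C$ force $X$. Since the deletion process has stopped, $C$ already forces $X$. This contradicts the minimality of $S_0$.

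Finally, choose $K$ uniformly at random. It contains a given $j$-set with probability at most $((k+1)/n)^j$, and $d(k+1)/n\le2n^{-1/6}\le n^{-1/7}$. So the probability that $K$ contains a minimal forcing set of size in $(g,h]$ for some $X\in\mathcal X$ is at most

$$n^{g/7}\sum_{j>g}n^{-j/7}<1.$$

Any $K$ containing no such set satisfies (2). ∎

## 5. The lower bound

*Proof of Proposition 3.* From now on $H,A,B$ denote the $t$-translations of these formulas, and $\theta=H\to A\vee B$.

Add the axiom $(x\to x)\wedge(x\to x)$ to $R$. Substituting the definitions for the extension variables, from the last to the first, turns an extended proof of $\theta$ into an $R$-proof of $\theta$ with the same number of lines. So it suffices to consider $R$-proofs.

Let $c\ge2$ bound the total number of subformulas of any rule in $R$. Put $h=\lfloor\sqrt k\rfloor$ and $g=\lfloor h/c\rfloor$. Take $k$ large enough that $g\ge2$ and Lemma 6 applies. Suppose, for a contradiction, that $\theta$ has an $R$-proof with at most $n^{g/7}/c$ lines.

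Each line is obtained from a rule by a substitution $\sigma$. Its *block* is the set of formulas $\sigma\rho$, where $\rho$ is a subformula of a premise or of the conclusion of that rule. A block has at most $c$ members, so all blocks together contain at most $n^{g/7}$ formulas.

**Assignments.** By Lemma 4, fix a $c$-fork or $c$-diamond in which $L$ is valid. For a Boolean assignment $a$, write $a\models\varphi$ if $\varphi$ holds at a tip whose variables are set according to $a$, when all variables are true at the top (if there is one). Every $\bot$-free formula holds at such a top. So for $\bot$-free formulas, including all subformulas of $\theta$, the relation $\models$ is classical truth.

For a colouring $\chi$, define an assignment $a_\chi$ by

$$p_{ij}\iff\chi(i)\ne\chi(j),\qquad s_{il}\iff\chi(i)=l,\qquad s'_{il}\iff\chi(i)\ne l,$$

with all other variables true. Then $a_\chi\not\models A$.

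Put $X_\varphi=\{\chi:a_\chi\models\varphi\}$. Apply Lemma 6 to the sets $X_\varphi$ with $\varphi$ in some block. This gives $W$ and $K=\{i_1,\dots,i_{k+1}\}$. Define an assignment $b$ by

$$q_{ij}\iff(i=j\text{ or }\{i,j\}\not\subseteq K),\qquad r_{il}\iff i=i_l,\qquad r'_{il}\iff i\ne i_l,$$

with all other variables true. Then $b\not\models B$.

**The valuation.** Call a formula $\varphi$ *supported* if $b\models\varphi$ and some $S\subseteq K$ with $|S|\le g$ forces $X_\varphi$. Define $v(\varphi)\in\{0,1\}$ by recursion:

* an unsupported formula has value $0$;
* a supported variable has value $1$;
* any other supported formula takes the value that the classical truth table gives from the values of its immediate subformulas.

In particular, $v(\top)=1$ and $v(\bot)=0$.

**Step 1: $v(\theta)=0$.** The formula $A$ is unsupported by Lemma 6(1), because $X_A=\emptyset$. The formula $B$ is unsupported because $b\not\models B$. Hence $v(A\vee B)=0$.

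If $i,j$ are distinct elements of $K$, then $p_{ij}$ and $p_{ij}\wedge\top$ are supported, with $S=\{i,j\}$. For every other pair, $q_{ij}$ and $q_{ij}\wedge\top$ are supported, with $S=\emptyset$. The formulas $(p_{ij}\wedge\top)\vee(q_{ij}\wedge\top)$ and all their conjunctions are supported too, since they hold under $b$ and under every $a_\chi$. Hence $v(H)=1$, and so $v(\theta)=0$.

**Step 2: for each block $\Sigma$ there are assignments $b_1,\dots,b_c$ such that a formula in $\Sigma$ is supported if and only if it holds under all of them.**

For each supported member of $\Sigma$, choose a witnessing subset of $K$, and let $S$ be the union of these subsets. Then $|S|\le cg\le h$. Consider $b$ together with the assignments $a_\chi$ for which $\chi\in W$ is injective on $S$. All of them satisfy every supported member of $\Sigma$.

Conversely, if all of them satisfy $\varphi\in\Sigma$, then $b\models\varphi$ and $S$ forces $X_\varphi$. By Lemma 6(2), $\varphi$ is supported. So for each unsupported member of $\Sigma$ we can choose one of these assignments that falsifies it. Add copies of $b$ to get exactly $c$ assignments.

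**Step 3: every line has value $1$.** Consider one inference, with substitution $\sigma$, and take $b_1,\dots,b_c$ for its block. Define a model on our frame by making each variable $x$ of the rule true

* at the root if and only if $v(\sigma x)=1$;
* at tip $i$ if and only if $b_i\models\sigma x$;
* at the top, if there is one, if and only if $\sigma x$ is classically true when all variables are true.

This valuation is persistent. Indeed, $v(\sigma x)=1$ implies that $\sigma x$ is supported, so $b_i\models\sigma x$ for every $i$, and this in turn implies truth at the top. By construction, a subformula $\rho$ of the rule holds at tip $i$ if and only if $b_i\models\sigma\rho$.

We show by induction that such a $\rho$ holds at the root if and only if $v(\sigma\rho)=1$. This is clear for variables and constants. For $\circ\in\{\wedge,\vee,\to\}$, Kripke's clauses say that $\rho=\rho_1\circ\rho_2$ holds at the root if and only if

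* $\rho$ holds at every tip, and
* the truth table of $\circ$ gives $1$ on the values of $\rho_1,\rho_2$ at the root.

By Step 2, the first condition says that $\sigma\rho$ is supported. By the induction hypothesis, the two conditions together are the definition of $v(\sigma\rho)=1$.

The rule is $L$-derivable and the frame validates $L$, so the rule preserves truth at the root. Thus, if the premises of the inference have value $1$, so does its conclusion. By induction along the proof, every line has value $1$.

Steps 1 and 3 contradict each other. Every proof of $\theta$ therefore has more than $n^{g/7}/c=n^{\Omega(\sqrt k)}$ lines. This proves Proposition 3, and with it Theorem 1. ∎

## 6. Frege systems

Jalali's companion bound on the number of lines [Ja, Theorem 5.2] also follows.

**Corollary 7.** *Let $M$ be a superintuitionistic logic of infinite branching. The following proofs have $n^{\Omega(n^{1/4})}$ lines:*

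1. *Frege and extended Frege proofs of $\Theta^*_n$ in any substructural logic $L$ with $L^t\subseteq M$;*
2. *proofs of $(\Theta^*_n)^t$ in any Frege or extended Frege system for a super-basic logic whose rules are $M$-derivable.*

*Proof.* Part (2) is a case of Proposition 3. In part (1), the conclusion of each rule follows in **FL** from its premises and theorems of $L$. The map $t$ sends the rules of **FL** to intuitionistically sound rules, so the translated Frege rules are $M$-derivable. Moreover, $t$ commutes with substitution and sends extension axioms to extension axioms. Translate the proof line by line and apply Proposition 3. ∎
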